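\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\bj}{\mathbf{j}}

\title[A short proof of three complexity bounds]{A short proof of three complexity bounds:
late repetitions and points in general position}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{MSC 11J68, 11J87, 11A63, 68R15}

\begin{document}

\begin{abstract}
Let $p(n)$ count the blocks of length $n$ in the base-$b$ expansion of an algebraic irrational, in
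the continued fraction of an algebraic number of degree at least three, or in the steering word of
$(3/2)^n$. Stephan proved that $p(n)/(n(\log n)^\eta)$ is unbounded for every $\eta<1/4$. We give a
short proof of all three statements, with one application of the quantitative Subspace Theorem.
The idea is to use only repetitions that occur late in the word. The points they produce are in
general position, so no subspace has to be examined. An appendix, not needed for this proof,
dispenses with the Subspace Theorem and reaches every $\eta<1$ for integer bases and the steering
word, and every $\eta<1/2$ for continued fractions.
\end{abstract}

\maketitle

\section{Introduction}

\subsection*{Digits of algebraic numbers}
Borel asked in 1950 whether the digits of $\sqrt2$ obey the laws of chance \cite{Bor50}. One
modest test is to count blocks. For an infinite word $w=w_1w_2\cdots$ put
\[
  p(n,w)=\#\{w_{j+1}\cdots w_{j+n}:j\ge0\},
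\]
and write $p(n,\xi,b)$ when $w$ consists of the base-$b$ digits of the fractional part of $\xi$.
For algebraic irrational $\xi$ one expects $p(n,\xi,b)=b^n$. Much less has been proved.
\begin{itemize}
\item Ferenczi and Mauduit \cite{FM97} obtained $p(n,\xi,b)-n\to\infty$.
\item Adamczewski and Bugeaud \cite{AB07}, building on their work with Luca \cite{ABL04}, deduced
  $p(n,\xi,b)/n\to\infty$ from the Subspace Theorem.
\item Bugeaud and Evertse \cite{BE08} counted the subspaces, and found that
  $p(n,\xi,b)/(n(\log n)^\eta)$ is unbounded when $\eta<1/11$.
\end{itemize}

\subsection*{Continued fractions and the steering word}
The same method gives $p(n,w)/n\to\infty$ for two other words. Bugeaud \cite{Bug13} treated the
partial quotients of an algebraic number of degree at least three. Stephan \cite{St26a} treated the
\emph{steering word} $T=(2m_j-3m_{j-1})_{j\ge1}$, where $m_j$ is the integer nearest to $(3/2)^j$.

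\subsection*{What is known}
In \cite{St26b}, Stephan reached every $\eta<1/4$ for all three words. Repetitions in the word
give rational points, and the theorem of Evertse and Ferretti \cite{EF13} covers the points by few
subspaces. Most of \cite{St26b} is devoted to bounding the number of points in one subspace. This
takes a different case analysis for each word, with further applications of \cite{EF13} in lower
dimension. The sequel \cite{St26c} reaches $\eta<1/2$. It keeps these case analyses, and adds a
version of the interval result of \cite{EF13} that is uniform in the weights.

\subsection*{Results}
We give a new proof of the three theorems of \cite{St26b}.

\begin{theorem}\label{thm:A}
If $\xi$ is a real algebraic irrational, $b\ge2$ is an integer and $\eta<1/4$, then
\[
  \limsup_{n\to\infty}\frac{p(n,\xi,b)}{n(\log n)^\eta}=+\infty.
\]
\end{theorem}

\begin{theorem}\label{thm:B}
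If $\alpha=[0;a_1,a_2,\dots]$ is algebraic of degree at least three, $a=a_1a_2\cdots$ and
$\eta<1/4$, then $\limsup_{n\to\infty}p(n,a)/(n(\log n)^\eta)=+\infty$.
\end{theorem}

\begin{theorem}\label{thm:C}
If $\eta<1/4$, then $\limsup_{n\to\infty}p(n,T)/(n(\log n)^\eta)=+\infty$.
\end{theorem}

The proof occupies Sections~\ref{sec:tools}--\ref{sec:C}. Its Diophantine inputs are Liouville's
inequality and the subspace count of \cite{EF13}, both of which \cite{St26b} also uses. Larger
exponents are stated in Section~\ref{sec:rem} and proved in the appendix.

\subsection*{The common argument}
The earlier proofs look for a repeated block at the beginning of the word. But the pigeonhole
principle works equally well anywhere. For each large $\ell$ we find a block of length $\ell$ at
positions $r<t$ with
\[
  \ell\le t-r\le r/\kappa,
\]
where $\kappa$ is a constant of our choice. This costs only a constant factor in $t$. In return,
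the associated point satisfies \emph{no nontrivial linear relation with integer coefficients below
$2^\ell$}. A proper subspace spanned by much smaller points does satisfy such a relation. So, for
rapidly growing $\ell$, our points are in general position: a proper subspace of $\Q^n$ holds fewer
than $n$ of them. The count of subspaces is then already a count of points.

\subsection*{Sources}
The points themselves are those of \cite{ABL04}, \cite{Bug13} and \cite{St26a,St26b}. Sorting them
into classes is due to \cite{BE08}, and the resulting count $\eps^{-1}\cdot\eps^{-3}$ is that of
\cite{St26b}. The quantities $\Gamma$ and $\Lambda$ to which we apply Liouville's inequality appear
in \cite[Lemma~3.4]{St26b} and \cite[\S3]{Bug13}. What we add is the late repetition and the general
position that follows from it.

\section{Tools}\label{sec:tools}

We write $|x|$ for the maximum norm. Implied constants may depend on the fixed data (the word, the
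exponents, the linear forms), but never on $\ell$ or on the number of points. Liouville's
inequality says that, for $\alpha$ algebraic of degree $d$ and $f\in\Z[X]$ of degree at most two
with coefficients bounded by $Z\ge1$,
\begin{equation}\label{eq:liou}
  f(\alpha)=0\quad\text{or}\quad|f(\alpha)|\gg Z^{-d}.
\end{equation}

To prove one of the three theorems, we assume that its word $w$ satisfies
\begin{equation}\label{eq:low}
  p(\ell,w)\ll\ell(\log\ell)^\eta\qquad\text{for all large }\ell
\end{equation}
with some $\eta\ge0$, and we show that $\eta\ge1/4$.

\subsection{Late repetitions}

\begin{lemma}\label{lem:rep}
Assume \eqref{eq:low} and fix an integer $\kappa\ge1$. For every large $\ell$ there are integers
$r$, $s$ and $t=r+s$ with
\[
  w_{r+i}=w_{t+i}\quad(1\le i\le\ell),\qquad\ell\le s\le r/\kappa,\qquad t\ll\ell(\log\ell)^\eta.
\]
\end{lemma}

\begin{proof}
Put $P=p(2\ell,w)$ and $R=\kappa(P+\ell)$. Two of the blocks $w_{j+1}\cdots w_{j+2\ell}$ with
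$R\le j\le R+P$ coincide, say for $j=r$ and $j=r+g$, where $1\le g\le P$. Let $s$ be the least
multiple of $g$ with $s\ge\ell$. Since $s-g<\ell$, we have
$w_{r+i}=w_{r+i+g}=\dots=w_{r+i+s}$ for $1\le i\le\ell$. Finally $s<P+\ell\le r/\kappa$ and
$t\le R+2P+\ell$.
\end{proof}

\subsection{The Subspace Theorem}
Let $n\ge2$, and let $L_1,\dots,L_n$ be independent linear forms in $X_1,\dots,X_n$ with real
algebraic coefficients. Let $S$ be a finite set of places of $\Q$ containing $\infty$, with the
usual absolute values $|\cdot|_v$, and let $\Z_S$ be the ring of $S$-integers. Put
$L_{i\infty}=L_i$, and $L_{iv}=X_i$ for finite $v$.

\begin{theorem}[Evertse--Ferretti]\label{thm:EF}
For $B\ge1$ there is $K=K(L_1,\dots,L_n,S,B)$ such that the following holds. Let $0<\eps\le1$, and
let $c_{iv}\in[-B,B]$ $(1\le i\le n,\ v\in S)$ have sum at most $-\eps$. Then the $x\in\Z_S^n$ that
satisfy
\[
  |L_{iv}(x)|_v\le Q^{c_{iv}}\qquad(1\le i\le n,\ v\in S)
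\]
for some $Q\ge e^{K/\eps}$ lie in at most $K\eps^{-3}(1+\log\eps^{-1})^2$ proper subspaces of
$\Q^n$.
\end{theorem}

\begin{proof}
This is \cite[Thm.~2.1]{EF13} in another normalization. That theorem concerns a number field $E$,
independent forms $L_{1w},\dots,L_{nw}$ over $E$ at each place $w$, drawn from a finite set, and
reals $u_{iw}$, almost all zero, with $\sum_iu_{iw}=0$ and $\sum_w\max_iu_{iw}\le1$. For
$0<\delta\le1$, it covers by $K_0\delta^{-3}(1+\log\delta^{-1})^2$ proper subspaces all $x$ with
\[
  \prod_w\max_i\|L_{iw}(x)\|_wY^{-u_{iw}}\le\Delta^{1/n}Y^{-\delta}
  \qquad\text{for some }Y\ge e^{K_0/\delta}.
\]
Here $\Delta,K_0>0$ depend only on the forms, and for $w\mid v$ the absolute value $\|\cdot\|_w$
extends $|\cdot|_v^{d_w}$, where $d_w=[E_w:\Q_v]/[E:\Q]$.

Take $E\subset\mathbb C$ Galois over $\Q$ and containing the coefficients of the $L_i$. At an
infinite place $\|\cdot\|_w=|\sigma(\cdot)|^{d_w}$ use the forms $\sigma^{-1}L_i$, and at finite
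places use the coordinates. Let $\bar c_v=\frac1n\sum_ic_{iv}$, $A=2B\,\#S$ and $Y=Q^A$. Put
$u_{iw}=d_w(c_{iv}-\bar c_v)/A$ for $w\mid v\in S$, and $u_{iw}=0$ elsewhere. For our points $x$
the product is at most $\prod_{v\in S}Q^{\bar c_v}\le Y^{-\eps/(nA)}$. So
$\delta=\eps/(2nA)$ is admissible once $K$ is large.
\end{proof}

\subsection{The count}
Call $x\in\Q^n$ \emph{$\ell$-free} if $z\cdot x\ne0$ for every $z\in\Z^n$ with $0<|z|<2^\ell$.

\begin{proposition}\label{prop:count}
Fix $\gamma>0$, $\eta\ge0$ and reals $f_{iv},g_{iv}$ with $\sum_{i,v}f_{iv}=\sum_{i,v}g_{iv}=0$.
Suppose that for every large $\ell$ there are an $\ell$-free point $x\in\Z_S^n$ and reals
$0\le\rho\le\tau$, with $\ell\ll\tau\ll\ell(\log\ell)^\eta$, such that
\begin{equation}\label{eq:sys}
  |L_{iv}(x)|_v\ll\exp(f_{iv}\tau+g_{iv}\rho)\qquad(1\le i\le n,\ v\in S),
\end{equation}
and that the bound for $(i,v)=(n,\infty)$ holds with an extra factor $e^{-\gamma\ell}$ on the right.
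Then $\eta\ge1/4$.
\end{proposition}

\begin{proof}
Suppose $\eta<\eta'<1/4$. Let $N$ be a large integer and $\eps=N^{-\eta'}$. For $1\le k\le N$ let
$x^{(k)},\rho_k,\tau_k$ belong to $\ell_k=N^k$. Since $N\le\ell_k\le N^N$, we have, uniformly in $k$
as $N\to\infty$,
\begin{equation}\label{eq:scales}
  \eps\tau_k\to\infty,\qquad\eps\tau_k=o(\ell_k).
\end{equation}

\emph{Any $n$ of the points are independent.} Otherwise some $x^{(k)}$ lies in the span of fewer
than $n$ earlier points. By \eqref{eq:sys}, each $x^{(j)}$ is proportional to a nonzero integer
vector of norm $e^{O(\tau_j)}$. By Cramer's rule, the span is orthogonal to some
$z\in\Z^n\setminus\{0\}$ with
\[
  \log|z|\ll\max_{j<k}\tau_j=o(\ell_{k-1}/\eps)=o(\ell_k).
\]
This is impossible, because $x^{(k)}$ is $\ell_k$-free.

\emph{The points lie in few subspaces.} Sort them into at most $1+\eps^{-1}$ classes by the value
of $j=\lfloor\rho_k/(\eps\tau_k)\rfloor$. Put $F=1+\max|g_{iv}|$. By \eqref{eq:sys} and the first
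half of \eqref{eq:scales}, the points of class $j$ satisfy the inequalities of
Theorem~\ref{thm:EF} with $Q=e^{\tau_k}$ and
\[
  c_{iv}=f_{iv}+j\eps g_{iv}+F\eps.
\]
By the second half of \eqref{eq:scales}, the factor $e^{-\gamma\ell_k}$ allows us to lower
$c_{n\infty}$ by $(nF\,\#S+1)\eps$. The exponents are then bounded and have sum $-\eps$. Also
$Q\ge e^{K/\eps}$ for large $N$. So each class lies in $O(\eps^{-3}(\log N)^2)$ proper subspaces.

Each of these subspaces holds fewer than $n$ points. Hence
$N\ll\eps^{-4}(\log N)^2=N^{4\eta'}(\log N)^2$, which is false for large $N$.
\end{proof}

\begin{corollary}\label{cor:power}
Let $\beta>1$ be rational, $\xi$ real algebraic and $\eta\ge0$. Suppose that for every large $\ell$
there are integers $y$ and $0\le r\le t$, with $\ell\le t\ll\ell(\log\ell)^\eta$, such that
$(\beta^t,\beta^r,y)$ is $\ell$-free and
\begin{equation}\label{eq:approx}
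  |\xi\beta^t-\xi\beta^r-y|\le\beta^{-\ell}.
\end{equation}
Then $\eta\ge1/4$.
\end{corollary}

\begin{proof}
Use the forms $X_1$, $X_2$, $\xi X_1-\xi X_2-X_3$, the set $S=\{v:|\beta|_v\ne1\}$, and
$(\tau,\rho,\gamma)=(t,r,\log\beta)$. Put $f_{1v}=g_{2v}=\log|\beta|_v$, and let all other
$f_{iv},g_{iv}$ be $0$. Both sums vanish by the product formula.
\end{proof}

\section{Integer bases: proof of Theorem~\ref{thm:A}}\label{sec:A}

\subsection{The points}
Let $\xi$ have degree $d$, and assume \eqref{eq:low} for its digits. Take $r,s,t$ from
Lemma~\ref{lem:rep} with $\kappa=3d$. The fractional parts of $b^t\xi$ and $b^r\xi$ share their
first $\ell$ digits. So \eqref{eq:approx} holds with $\beta=b$ and
$y=\lfloor b^t\xi\rfloor-\lfloor b^r\xi\rfloor$.

\subsection{No short relation}
Suppose $z_1b^t+z_2b^r+z_3y=0$ with $0<|z|<2^\ell\le b^s$. Then $z_3\ne0$, since otherwise
$z_2=-z_1b^s$ would force $z=0$. As $\xi$ is irrational, the number
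\[
  \Gamma=z_3(b^s-1)\,\xi+(z_1b^s+z_2)=b^{-r}z_3(\xi b^t-\xi b^r-y)
\]
is not zero. Its two integer coefficients are bounded by $b^{2s}$. By \eqref{eq:liou} and
\eqref{eq:approx},
\[
  b^{-2ds}\ll|\Gamma|\le b^{-r}\le b^{-3ds}.
\]
Since $s\ge\ell$, this fails for large $\ell$. So $(b^t,b^r,y)$ is $\ell$-free, and
Corollary~\ref{cor:power} gives $\eta\ge1/4$.\qed

\section{Continued fractions: proof of Theorem~\ref{thm:B}}\label{sec:B}

Let $\alpha$ have degree $d\ge3$, and assume \eqref{eq:low} for the word $a$. Then only finitely
many letters occur, say $a_j\le M$ for all $j$. Let $p_j/q_j$ be the convergents, and put
$\theta_j=q_j\alpha-p_j$ and $\alpha_j=[0;a_{j+1},a_{j+2},\dots]$. We use the standard facts
\[
  \theta_j=-\alpha_j\theta_{j-1},\qquad\frac1{2q_j}\le|\theta_{j-1}|\le\frac1{q_j},\qquad
  2q_{j-1}\le q_{j+1}\le(M+1)q_j.
\]

\subsection{The points}
Take $r,s,t$ from Lemma~\ref{lem:rep}, with $\kappa$ so large that $2^\kappa>(M+1)^{d(d+2)}$. The
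numbers $\alpha_r$ and $\alpha_t$ share their first $\ell$ partial quotients, so
$|\alpha_r-\alpha_t|\le2^{1-\ell}$. They are distinct, because $\alpha$ is not quadratic. Following
\cite{Bug13}, let
\[
  x=(q_{r-1}q_t-q_rq_{t-1},\ \ q_{r-1}p_t-q_rp_{t-1},\ \ p_{r-1}q_t-p_rq_{t-1},\ \
  p_{r-1}p_t-p_rp_{t-1}),
\]
\[
  L_1=X_1,\quad L_2=\alpha X_1-X_2,\quad L_3=\alpha X_1-X_3,\quad
  L_4=\alpha^2X_1-\alpha(X_2+X_3)+X_4.
\]
Expanding gives
\begin{gather*}
  L_2(x)=q_{r-1}\theta_t-q_r\theta_{t-1},\qquad L_3(x)=\theta_{r-1}q_t-\theta_rq_{t-1},\\
  L_4(x)=\theta_{r-1}\theta_t-\theta_r\theta_{t-1}=\theta_{r-1}\theta_{t-1}(\alpha_r-\alpha_t).
\end{gather*}
Therefore
\begin{equation}\label{eq:cf}
  |L_1(x)|\le q_rq_t,\quad|L_2(x)|\le\frac{2q_r}{q_t},\quad|L_3(x)|\le\frac{2q_t}{q_r},\quad
  0<|L_4(x)|\le\frac{2^{1-\ell}}{q_rq_t}.
\end{equation}
These are the bounds required in Proposition~\ref{prop:count}, with $S=\{\infty\}$,
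$\tau=\log q_t\asymp t$, $\rho=\log q_r$, $\gamma=\log2$, $f=(1,-1,1,-1)$ and $g=(1,1,-1,-1)$.

\subsection{No short relation}
Put $G=(M+1)^s$, so that $2^\ell\le G$ and $q_t/q_r\le G$. By \eqref{eq:cf},
\[
  x=x_1\,(1,\alpha,\alpha,\alpha^2)+O(G).
\]
Suppose $z\cdot x=0$ with $0<|z|<2^\ell$. Then $x_1\Lambda=O(G^2)$, where
$\Lambda=z_1+(z_2+z_3)\alpha+z_4\alpha^2$.

If $\Lambda=0$, then $z$ is a multiple of $(0,1,-1,0)$, because $d\ge3$. Hence $L_2(x)=L_3(x)$. But
$\theta_{r-1}$ and $\theta_r$ have opposite signs, so for large $\ell$
\[
  |L_3(x)|\ge q_t/(2q_r)\ge2^{\lfloor s/2\rfloor-1}>2\ge|L_2(x)|.
\]
Thus $\Lambda\ne0$, and \eqref{eq:liou} gives $|x|\ll G^{d+2}$. Applying \eqref{eq:liou} to
$L_4(x)$, we get
\[
  (M+1)^{-d(d+2)s}\ll|L_4(x)|\le q_r^{-2}\ll2^{-r}\le2^{-\kappa s}.
\]
By the choice of $\kappa$, this fails for large $\ell$. So $x$ is $\ell$-free, and
Proposition~\ref{prop:count} gives $\eta\ge1/4$.\qed

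\section{The steering word: proof of Theorem~\ref{thm:C}}\label{sec:C}

\subsection{The points}
Assume \eqref{eq:low} for $T$, and take $r,s,t$ from Lemma~\ref{lem:rep} with $\kappa=1$. With
$\delta_j=(3/2)^j-m_j$, the $j$th letter of $T$ is $3\delta_{j-1}-2\delta_j$. So the differences
$D_i=\delta_{t+i}-\delta_{r+i}$ satisfy $2D_i=3D_{i-1}$ for $1\le i\le\ell$. As $|D_\ell|\le1$, we
get $|D_0|\le(2/3)^\ell$, as in \cite{St26a}. This is \eqref{eq:approx} with $\beta=3/2$, $\xi=1$
and $y=m_t-m_r$. Note that $y>0$ for large $\ell$.

\subsection{No short relation}
A relation for $(\beta^t,\beta^r,y)$ with $|z|<2^\ell$, multiplied by $2^t$, reads
\[
  3^tz_1+2^s3^rz_2+2^tyz_3=0.
\]
Recall that $r\ge s\ge\ell$. First $2^s\mid z_1$, so $z_1=0$. Then $2^r\mid z_2$, so $z_2=0$, and
finally $z_3=0$. The point is $\ell$-free, and Corollary~\ref{cor:power} gives $\eta\ge1/4$.\qed

\section{Remarks on the exponents}\label{sec:rem}

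\begin{remark}
The two inequalities $\ell\le s\le r/\kappa$ replace the case analyses of \cite{St26b,St26c}. The
first removes the need to treat small gaps and planes of constant gap. The second makes Liouville's
inequality strong enough to exclude every other short relation. For continued fractions, those
papers also treat the hyperplane $x_2=x_3$ separately. Section~\ref{sec:B} shows that our points do
not lie on it.
\end{remark}

\begin{remark}
The number $1/4$ enters only through Proposition~\ref{prop:count}. Being $\ell$-free is also the
property needed to apply Roth's lemma. So the same points can be used in Roth's method directly,
with no classes and no count of subspaces. This gives the following theorem.
\end{remark}

\begin{theorem}\label{thm:more}
Theorems~\ref{thm:A} and~\ref{thm:C} hold for every $\eta<1$. Theorem~\ref{thm:B} holds for every
$\eta<1/2$.
\end{theorem}

This contains the three complexity bounds of \cite{St26c}. We know of no earlier result with an
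exponent above $1/2$.

\appendix
\section{Larger exponents without the Subspace Theorem}

We prove Theorem~\ref{thm:more}. Nothing here is used in Sections~\ref{sec:tools}--\ref{sec:C}.

The plan is Schmidt's \cite{Sch80}, with Davenport's lemma used as in \cite{Ev96}. The monomials are
counted probabilistically, as in \cite{FW94,EF13}. The weights vary from one block of variables to
the next, a possibility noted in \cite{Ev10} and exploited in \cite{St26c}. Confining the monomials
to a slab is familiar from Ridout's theorem \cite{Rid57}. We gain the exponent $1$ by placing the
slab in the tail of the distribution.

\subsection{Boxes}
Fix a rational $\beta=a/a'>1$, with $a,a'$ positive integers, and fix $\eta_1,\eta_2\ge0$. For forms
$L_i$ as in Section~\ref{sec:tools}, $u\in\Z^n$ and $c\in\R^n$, define the \emph{box}
\[
  \Pi(u,c)=\{x\in\Q^n:\ x_i\in\beta^{u_i}\Z,\ |L_i(x)|\le\beta^{u_i}e^{c_i}\ \ (1\le i\le n)\}.
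\]
Boxes depending on $\ell$ are called \emph{thin} if, for some fixed $\gamma>0$,
\[
  |u|\ll\ell(\log\ell)^{\eta_1},\qquad|c|\ll\ell(\log\ell)^{\eta_2},\qquad
  \textstyle\sum_ic_i\le-\gamma\ell.
\]

\begin{proposition}\label{prop:roth}
Let each $L_i$ be $\pm X_i$ plus a form in $X_1,\dots,X_{i-1}$. If for every large $\ell$ a thin box
contains an $\ell$-free point, then $\eta_1+2\eta_2\ge1$.
\end{proposition}

This implies Theorem~\ref{thm:more}. All our forms have the required shape, and
Sections~\ref{sec:A}--\ref{sec:C} produce $\ell$-free points from \eqref{eq:low} for any $\eta\ge0$.
In Sections~\ref{sec:A} and~\ref{sec:C} take $u=(t,r,0)$, $c=(0,0,-\ell\log\beta)$ and
$(\eta_1,\eta_2)=(\eta,0)$. In Section~\ref{sec:B} take $\beta=2$ and $u=0$, let the $e^{c_i}$ be
the four upper bounds in \eqref{eq:cf}, and take $(\eta_1,\eta_2)=(0,\eta)$.

\subsection{From a point to a hyperplane}

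\begin{lemma}[Davenport]\label{lem:dav}
Let $M_1,\dots,M_n$ be independent linear forms on a real space with basis $y_1,\dots,y_n$, and let
$|M_i(y_j)|\le\lambda_j$, where $\lambda_1\le\dots\le\lambda_n$. After adding to each $y_j$ an
integer combination of $y_1,\dots,y_{j-1}$, we have $|M_i(y_j)|\ll_n\min(\mu_i,\lambda_j)$ for some
rearrangement $(\mu_i)$ of $(\lambda_i)$.
\end{lemma}

\begin{proof}
The case $n=1$ is trivial. On the span of $y_1,\dots,y_{n-1}$ the forms are dependent. Renumber them
so that $M_n=\sum_{i<n}b_iM_i$ there, with $|b_i|\le1$. Apply induction to $M_1,\dots,M_{n-1}$ on
this span, and put $\mu_n=\lambda_n$. Then also $|M_n(y_j)|\ll\lambda_j$ for $j<n$.

Choose reals $t_j$ with $M_i(y_n)=\sum_{j<n}t_jM_i(y_j)$ for all $i<n$, and subtract
$\sum_{j<n}\lfloor t_j\rfloor y_j$ from $y_n$. Now $|M_i(y_n)|\ll\mu_i$ for $i<n$. The value of
$M_n-\sum b_iM_i$ at $y_n$ has not changed, so $|M_n(y_n)|\ll\lambda_n$.
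\end{proof}

For a rational hyperplane or a nonzero rational polynomial, let $H$ be the Euclidean norm of its
coefficient vector, scaled to be a primitive integer vector. On an exterior power of $\Q^n$ we use
the standard coordinates and the forms $L_I=\bigwedge_{i\in I}L_i$.

\begin{lemma}\label{lem:hyper}
Under the hypotheses of Proposition~\ref{prop:roth}, for every large $\ell$ there are
$k\in\{1,\dots,n-1\}$ and a thin box in $\bigwedge^{n-k}\Q^n$ that contains a basis of a hyperplane
$V$ with $H(V)\ge2^\ell$.
\end{lemma}

\begin{proof}
Let $x\in\Pi(u,c)$ be the given point, and put $M_i=\beta^{-u_i}e^{-c_i}L_i$. Let
$\lambda_1\le\dots\le\lambda_n$ be the successive minima of the lattice $\bigoplus_i\beta^{u_i}\Z$
for the norm $\max_i|M_i|$, attained at independent vectors $y_1,\dots,y_n$. Minkowski's second
theorem gives
\begin{equation}\label{eq:mink}
  \textstyle\sum_i(c_i+\log\lambda_i)=O(1).
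\end{equation}
The first nonzero coordinate of $y_1$ shows that $\lambda_1\ge e^{-|c|}$. Hence
$|\log\lambda_i|\ll|c|$ for all $i$. The point $x$ shows that $\lambda_1\le1$, while
$\lambda_n\gg e^{\gamma\ell/n}$. So there is $k$ with $\lambda_{k+1}>1$ and
$\log(\lambda_{k+1}/\lambda_k)\gg\ell$. In particular $x$ lies in the span of $y_1,\dots,y_k$.

Modify the $y_j$ by Lemma~\ref{lem:dav}, which does not change this span. Let $I,J$ run over the
subsets of $\{1,\dots,n\}$ of size $n-k$. Put $y_J=\bigwedge_{j\in J}y_j$, $J_0=\{k+1,\dots,n\}$
and $I_0=\{i:\mu_i>\lambda_k\}$. Then
\[
  |\det(M_i(y_j))_{i\in I,j\in J}|\ll\min\Bigl(\prod_{i\in I}\mu_i,\prod_{j\in J}\lambda_j\Bigr),
  \qquad\prod_{j\in J}\lambda_j\le\frac{\lambda_k}{\lambda_{k+1}}\prod_{i\in I_0}\mu_i
  \quad(J\ne J_0).
\]
So the $y_J$ with $J\ne J_0$ lie in the box given by
\[
  u_I=\sum_{i\in I}u_i,\qquad
  c_I=\sum_{i\in I}(c_i+\log\mu_i)-\mathbf 1_{I=I_0}\log\frac{\lambda_{k+1}}{\lambda_k}+O(1).
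\]
By \eqref{eq:mink} this box is thin.

These $y_J$ are a basis of the hyperplane $V=\{y:y\wedge y_1\wedge\dots\wedge y_k=0\}$. Up to signs
and a common factor, the coefficients of $V$ are the $k\times k$ minors of $(y_1,\dots,y_k)$. All
minors of order $k+1$ of $(x,y_1,\dots,y_k)$ vanish. Expand one that contains a nonzero $k\times k$
minor of $(y_1,\dots,y_k)$. This gives an integer relation $z\cdot x=0$ with $0<|z|\le H(V)$. Since
$x$ is $\ell$-free, $H(V)\ge2^\ell$.
\end{proof}

\subsection{The auxiliary polynomial}
We quote Evertse's sharp form of Roth's lemma \cite{Ev95,Ev96}. The following statement is contained
in \cite[Prop.~12.1]{EF13}, with $\eps=1/m$.

\begin{lemma}[Roth's lemma]\label{lem:roth}
Let $m,\nu\ge2$, and let $r_1,\dots,r_m$ be positive integers with $r_h/r_{h+1}\ge2m^3$. Let $P\ne0$
be an integer polynomial in $m$ blocks of $\nu$ variables $X_{hq}$, homogeneous of degree $r_h$ in
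block $h$. Let $V_1,\dots,V_m\subset\Q^\nu$ be hyperplanes with
\[
  H(V_h)^{r_h}\ge\bigl(e^{r_1+\dots+r_m}H(P)\bigr)^{(\nu-1)(3m^3)^m}\qquad(1\le h\le m).
\]
Then some $P_{\bj}=\partial^{\bj}P/\bj!$ with $\sum_{h,q}j_{hq}/r_h\le2$ is not identically zero on
$V_1\times\dots\times V_m$.
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{prop:roth}]
Suppose $\eta_1+2\eta_2<1$ and let $m$ be large. No implied constant depends on $m$. Among the
numbers $m^{4j}$ with $m\le j\le nm$, choose $\ell_1<\dots<\ell_m$ for which Lemma~\ref{lem:hyper}
gives the same $k$. Denote the forms $L_I$ now by $L_1,\dots,L_\nu$, the boxes by $\Pi(u_h,c_h)$ and
the hyperplanes by $V_h$. Let $d$ be the degree of the field generated by the coefficients of the
forms. Decrease $\gamma$, independently of $m$, so that $\sum_qc_{hq}\le-4\nu\gamma\ell_h$. Put
\[
  D=\ell_m,\quad r_h=D/\ell_h,\quad E=(m\log m)^{\eta_1},\quad F=(m\log m)^{\eta_2},\quad
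  W=\lfloor\gamma mD/\log a\rfloor.
\]
Then $\sum_hr_h\le2r_1$, $r_h|u_h|\ll DE$, $r_h|c_h|\ll DF$ and $EF^2=o(m)$.

(i) \emph{Counting monomials.} For an exponent array $\bi=(i_{hq})$ put $u(\bi)=\sum i_{hq}u_{hq}$
and $c(\bi)=\sum i_{hq}c_{hq}$. Choose $\bi$ uniformly at random among the arrays of multidegree
$(r_1,\dots,r_m)$. Each $i_{hq}$ has mean $r_h/\nu$. So $c(\bi)$ has mean at most $-4\gamma mD$, and
it is a sum of $m$ independent terms of size $O(DF)$. By Hoeffding's inequality,
\[
  \Pr[c(\bi)>-2\gamma mD]\le\exp(-\gamma'm/F^2)
\]
with a constant $\gamma'>0$.

Let $\phi(U)=\Pr[u(\bi)\ge U]$. Start from $U=\min u(\bi)$, where $\phi=1$, and increase $U$ in
steps of $W$. Stop at the first $U$ with $\phi(U+W)\le\phi(U)/(8d)$. As $|u(\bi)|\ll mDE$, this takes
$O(E)$ steps, so $\phi(U)\ge e^{-O(E)}$. Since $E=o(m/F^2)$, for large $m$ we obtain
\[
  \Pr[U\le u(\bi)<U+W]\ge\frac{\phi(U)}2,\qquad
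  \Pr[u(\bi)\ge U+W\text{ or }c(\bi)>-2\gamma mD]\le\frac{\phi(U)}{4d}.
\]

(ii) \emph{The polynomial.} We seek an integer combination $P$ of the monomials $X^{\bi}$ of our
multidegree with $U\le u(\bi)<U+W$. Rewrite $P$ in the monomials
$L^{\bi}=\prod_{h,q}L_q(X_h)^{i_{hq}}$. We require that only those with
\begin{equation}\label{eq:good}
  u(\bi)<U+W,\qquad c(\bi)\le-2\gamma mD
\end{equation}
occur. After clearing denominators, each excluded monomial imposes $d$ linear equations with integer
coefficients of size $e^{O(r_1)}$. There are $e^{O(r_1)}$ unknowns, and by (i) at most half as many
equations. Siegel's lemma gives a solution $P\ne0$ with coefficients of size $e^{O(r_1)}$.

We have $r_h/r_{h+1}\ge m^4$, $H(V_h)^{r_h}\ge2^D$ and $D\ge m^{4m}r_1$. So for large $m$,
Lemma~\ref{lem:roth} applies and provides $P_{\bj}$. Its coefficients are again integers of size
$e^{O(r_1)}$.

(iii) \emph{The contradiction.} Let $y_{h1},\dots,y_{h,\nu-1}$ be a basis of $V_h$ in
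$\Pi(u_h,c_h)$. Substitute $X_h=\sum_gY_{hg}y_{hg}$ in $P_{\bj}$, and let $\omega$ be a nonzero
coefficient of the resulting polynomial in the $Y_{hg}$. Each $X_{hq}$ becomes a linear form with
coefficients in $\beta^{u_{hq}}\Z$. So $\omega\in\beta^{U-u(\bj)}(a')^{-W}\Z$, and
\[
  |\omega|\ge\beta^U(a')^{-W}e^{-O(DE)}.
\]
On the other hand, $P_{\bj}$ is a combination of $e^{O(r_1)}$ monomials $L^{\bi-\bj'}$ with
coefficients of size $e^{O(r_1)}$. Here $\bi$ satisfies \eqref{eq:good}, and $\bj'$ has the same
block sums as $\bj$, so that $|u(\bj')|\ll DE$ and $|c(\bj')|\ll DF$. Each $L_q(X_h)$ becomes a
linear form with coefficients bounded by $\beta^{u_{hq}}e^{c_{hq}}$. As $r_1\le D$, this gives
\[
  |\omega|\le\beta^{U+W}e^{-2\gamma mD+O(DE+DF)}.
\]
Comparing the two bounds, $2\gamma mD\le W\log a+O(DE+DF)$. By the choice of $W$ we get
$m\ll E+F$, contrary to $EF^2=o(m)$.
\end{proof}

\end{document}
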